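\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{maincor}{Corollary~\ref{cor:large}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\guts}{guts}
\DeclareMathOperator{\ind}{ind}
\newcommand{\bdry}{\partial}
\newcommand{\cut}{\backslash\!\backslash}

\begin{document}

\title{Guts of essential surfaces in Berge knot exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the guts of an essential surface in the exterior of a hyperbolic Berge knot have volume at most a universal constant. Hence there are hyperbolic knots of arbitrarily large volume for which the Agol--Storm--Thurston estimate stays bounded, whichever essential surface is used. In particular, the guts of spanning surfaces do not coarsely determine the volume of a knot.
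\end{abstract}

\maketitle

\section{Introduction}

In \cite{AST} Agol, Storm, and Thurston, building on \cite{Agol}, bound the volume of a hyperbolic $3$--manifold $X$ from below using any essential surface $F \subset X$:
\begin{equation}\label{eq:AST}
\vol(X) \;\geq\; \vol(\guts(F)) \;\geq\; v_8\,|\chi(\guts(F))|.
\end{equation}
Here $\guts(F)$ is the acylindrical part of $X$ cut along $F$, and $v_8$ is the volume of a regular ideal octahedron.

For many knots a well chosen spanning surface makes \eqref{eq:AST} sharp up to universal constants. Lackenby \cite{Lackenby} proves this for alternating knots using checkerboard surfaces. Futer, Kalfagianni, and Purcell \cite{FKP} prove it for large families of Montesinos knots and closed positive braids using state surfaces, and in \cite[Chapter 10]{FKP} they ask how far such control extends. The basic form of the problem is the following.

\begin{question}
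Are there constants $a$ and $b$ such that every hyperbolic knot $K \subset S^3$ has an essential spanning surface $F$ with $\vol(S^3 - K) \leq a\,|\chi(\guts(F))| + b$?
\end{question}

A single surface, a fiber for instance, may well have small guts. A negative answer requires control of all the surfaces in one knot exterior. We obtain this control for knots that lie on a genus one fiber.

\begin{mainthm}
There is a constant $C$ with the following property. Let $K$ be a hyperbolic knot in a closed orientable $3$--manifold, and suppose that $K$ is a non-separating curve on the fiber of a genus one fibered knot. Then $\vol(\guts(F)) \leq C$ for every essential surface $F$ in the exterior of $K$.
\end{mainthm}

In $S^3$ these knots make up Berge's families (VII) and (VIII) \cite{Berge}, and Baker \cite{BakerI} shows that their volumes are unbounded. This gives our answer.

\begin{maincor}
There are hyperbolic knots in $S^3$ of arbitrarily large volume such that every essential surface $F$ in their exteriors has $\vol(\guts(F)) \leq C$ and $|\chi(\guts(F))| \leq C/v_8$.
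\end{maincor}

Thus the answer to the Question is no. It remains no if we allow closed surfaces, disconnected surfaces, and all boundary slopes, use the volume of the guts in place of their Euler characteristic, and replace the linear bound by any increasing function. We also find that a universal bound on guts holds for all hyperbolic Berge knots (Corollary~\ref{cor:berge}).

Our way of reading a surface level by level comes from the work of Floyd--Hatcher \cite{FH} and Culler--Jaco--Rubinstein \cite{CJR} on once-punctured torus bundles. Baker \cite{BakerClosed} gives an algorithm listing the closed essential surfaces for the knots of families (VII) and (VIII), and shows that there may be arbitrarily many. We need no classification of surfaces. Instead we observe that a single saddle uses up the whole Euler characteristic of a once-punctured torus, so that the guts cannot cross the level of a saddle. This confines them to a part of the manifold near $K$ which, after drilling a few curves, has only finitely many possible forms.

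\section{Definitions}

All $3$--manifolds are compact and orientable. We write $N(\cdot)$ for an open regular neighborhood and $W \cut S$ for $W$ cut along $S$.

\subsection{Simplicial volume}
Let $W$ be a $3$--manifold, possibly disconnected, whose boundary is a possibly empty union of tori. Let $\|W\|$ be its simplicial volume. We use two standard facts; see \cite[Section 6.5]{Thurston}, \cite{Gromov}, and \cite{Soma}.
\begin{enumerate}
\item[(V1)] If $W$ is obtained from $W'$ by gluing pairs of boundary tori, compressible or not, then $\|W\| \leq \|W'\|$.
\item[(V2)] A connected sum of Seifert fibered spaces has simplicial volume zero.
\end{enumerate}
In particular, Dehn filling does not increase simplicial volume.

\begin{lemma}\label{lem:cut}
Let $S \subset W$ be a disjoint union of tori and properly embedded annuli, with $\bdry S$ essential in $\bdry W$. Then $W \cut S$ is bounded by tori, and $\|W\| \leq \|W \cut S\|$.
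\end{lemma}

\begin{proof}
The curves of $\bdry S$ on any one torus of $\bdry W$ are parallel. So a regular neighborhood of the annuli and of the boundary tori that they meet is a circle bundle over a surface. Its complement is homeomorphic to $W$ cut along the annuli. Now apply (V1) and (V2).
\end{proof}

\subsection{Doubles}
Let $Q$ be a $3$--manifold with a chosen subsurface of $\bdry Q$, called the {\em mirror}. The rest of $\bdry Q$ is the {\em free boundary}. We write $DQ$ for the double of $Q$ along the mirror. It is bounded by tori exactly when the free boundary consists of annuli and tori.

\begin{lemma}\label{lem:zero}
Suppose that $DQ$ is bounded by tori. Then $\|DQ\| = 0$ in each of the following cases.
\begin{enumerate}
\item $Q$ is a ball or a solid torus.
\item $Q = R \times I$ for a pair of pants $R$, and the core of each free annulus is isotopic in $\bdry Q$ to a component of $\bdry R \times \{\frac12\}$.
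\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the mirror is empty, then $DQ$ is two solid tori. Otherwise $DQ$ is the exterior, in $S^3$ or $S^2 \times S^1$, of the cores of the free annuli. The cores that bound disks in $Q$ form an unlink that is split from the others. The others are parallel non-meridional curves on a Heegaard torus of $S^2 \times S^1$, so they are fibers of a Seifert fibration. Thus (V2) applies.

(2) Isotope the free annuli into $\bdry R \times I$, and let $R'$ be $R$ minus a collar of $\bdry R$. The double of $R' \times I$ is $R' \times S^1$. The rest of $DQ$ consists of three doubles of solid tori. Apply (1), (V1), and (V2).
\end{proof}

\subsection{Essential surfaces and guts}
Let $X$ be a $3$--manifold whose interior is hyperbolic of finite volume. A non-empty, orientable, properly embedded surface $F \subset X$ is {\em essential} if it is incompressible and $\bdry$--incompressible and no component is a sphere or is $\bdry$--parallel. A one-sided surface is essential if the frontier of its neighborhood is. Passing to this frontier does not change the guts, so from now on all surfaces are orientable.

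Let $D(X,F)$ be the double of $X \cut F$, where the mirror consists of the two copies of $F$. The {\em guts} of $F$ are the part of $X \cut F$ that doubles to the hyperbolic pieces in the geometric decomposition of $D(X,F)$. They are hyperbolic with totally geodesic boundary, and
\begin{equation}\label{eq:guts}
\vol(\guts(F)) = \tfrac12\, v_3\, \|D(X,F)\|,
\end{equation}
where $v_3$ is the volume of a regular ideal tetrahedron. With these definitions \eqref{eq:AST} is \cite[Theorem 9.1]{AST}; see \cite{CFW} for the cusped case. The second inequality in \eqref{eq:AST} is due to Miyamoto \cite{Miyamoto}.

\subsection{Curve systems and index}\label{sec:index}
Let $T$ be a once-punctured torus, that is, a compact genus one surface with one boundary component. Let $S$ be either $T$ or a pair of pants. A {\em system} $\sigma \subset S$ is a disjoint union of circles and properly embedded arcs. It is {\em essential} if no circle bounds a disk and no arc is $\bdry$--parallel. Circles parallel to $\bdry S$ are allowed.

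The {\em regions} of $\sigma$ are the components of $S \cut \sigma$. The {\em corners} of a region are the copies of points of $\bdry \sigma$ on its boundary; their number is even. A region $R$ with $c$ corners has {\em index}
\[ \ind(R) = \chi(R) - \frac{c}{4}. \]
Cutting along an arc raises $\chi$ by one and creates four corners. Hence the indices of the regions sum to $\chi(S) = -1$.

A region of positive index is a disk with at most two corners, so $\sigma$ is essential if and only if there is no such region. Assume that $\sigma$ is essential. We call a region {\em thin} if it has index zero and {\em thick} otherwise. A thin region is a rectangle or an annulus without corners. There are at most two thick regions, and each has at most eight corners.

\begin{lemma}\label{lem:regions}
Let $\sigma \subset T$ be essential. If $\sigma$ contains an arc, then every region is a disk or an annulus. Otherwise one region is a pair of pants or a once-punctured torus, and the others are annuli.
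\end{lemma}

\begin{proof}
Every region has index at least $-1$, so a region with corners has $\chi \geq 0$. If $\sigma$ contains an arc, then $T$ cut along that arc is an annulus. A region without corners lies in this annulus and is bounded by essential circles, so it is an annulus too. If $\sigma$ contains no arc, then one region has $\chi = -1$ and the others have $\chi = 0$.
\end{proof}

\section{Stepped surfaces}\label{sec:stepped}

Let $B$ be a fibered knot with fiber $T$ in a closed $3$--manifold $Y$. Write
\[ Y - N(B) = T \times [0,1] \,/\, (x,1) \sim (\varphi(x),0), \]
where $\varphi$ is the identity on $\bdry T$ and the vertical segments of $\bdry T \times [0,1]$ close up to meridians of $B$. Set $T_t = T \times \{t\}$. Let $K \subset T_0$ be a non-separating simple closed curve whose exterior $X = Y - N(K)$ is hyperbolic, and set $X_0 = X - N(B)$.

Let $A_0 \subset T_0$ be an annular neighborhood of $K$, and let $A_1 \subset T_1$ be the annulus that is glued to it. We obtain $X_0$ from $T \times [0,1]$ by making the identification only outside these two annuli. Then $\bdry X = A_0 \cup A_1$, and the identified part is a pair of pants $P \subset X_0$.

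For an essential surface $F \subset X$, set $F_0 = F \cap X_0$. Let $G \subset T \times [0,1]$ be $F_0$ cut along $P$.

\subsection{Stepped position}
The {\em lids} of a product $T \times [s,t]$ are $T_s$ and $T_t$. A {\em fold} in this product is an annulus that is parallel into a lid and has essential boundary circles. A fold cuts off a solid torus. Among disjoint folds these solid tori are disjoint or nested, so we may speak of innermost and outermost folds.

We say that $F$ is {\em stepped} if there are levels $0 = t_0 < t_1 < \dots < t_{n+1} = 1$, with $n \geq 0$, such that the following hold.
\begin{enumerate}
\item[(S1)] $F$ meets $N(B)$ in meridian disks with vertical boundaries, $\bdry F$ meets $\bdry P$ minimally, and $F \cap P$ is an essential system in $P$.
\item[(S2)] For $1 \leq i \leq n$, the surface $G$ has a flat saddle at level $t_i$. That is, $G \cap T_{t_i}$ is an essential system $\sigma_i$ with a band $b_i$ attached. The surface arrives from below along $\sigma_i$, and it leaves upward along the essential system obtained by surgering $\sigma_i$ along $b_i$.
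\item[(S3)] For $1 \leq i \leq n$, each component of $T_{t_i} \cut (\sigma_i \cup b_i)$ is a rectangle or an annulus without corners. Here corners are counted only on $\bdry T$. We call these components the {\em faces} at level $t_i$.
\item[(S4)] For $0 \leq i \leq n$, the {\em slab} $T \times [t_i,t_{i+1}]$ can be identified with $T \times I$, lids to lids, so that the part of $G$ in it, apart from the bands, is the disjoint union of a vertical surface $\tau_i \times I$ and some folds. At most two outermost folds meet each lid.
\item[(S5)] No region of any $\tau_i$ is a once-punctured torus.
\end{enumerate}

\begin{lemma}\label{lem:lid}
Assume {\rm (S1)}, and let $j \in \{0,1\}$. Then $G \cap T_j$ is an essential system. A region of it is thick if and only if it contains a thick region of $F \cap P$.
\end{lemma}

\begin{proof}
The curves $\bdry F$ meet $A_j$ in spanning arcs or in core circles, so they cut $A_j$ into parts of index zero. Each region of $G \cap T_j$ is assembled from such parts and from regions of $F \cap P$. Its index is the sum of their indices.
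\end{proof}

\subsection{Pieces and blocks}
Let $F$ be stepped. Cut every slab along $G$, and call the resulting components {\em pieces}. The mirror of a piece is the part of its boundary that lies on $G$.

By (S4) there are two kinds of pieces. Those that lie inside a fold are solid tori. Each of the others is obtained from $R \times I$, for a region $R$ of some $\tau_i$, by removing the solid tori cut off by outermost folds. Such a piece is again homeomorphic to $R \times I$, with these folds lying in its two {\em ends} $R \times \bdry I$. By Lemma~\ref{lem:regions} and (S5), the surface $R$ is a disk, an annulus, or a pair of pants.

A {\em block} is a piece whose boundary contains a thick region of $F \cap P$. There are at most two such regions, and each has two sides, so there are at most four blocks. A piece inside a fold meets the lid in thin regions, so by Lemma~\ref{lem:lid} it is not a block. Let $Z$ be the result of gluing the blocks together along the thick regions of $F \cap P$. Its mirror is the union of their mirrors.

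\begin{prop}\label{prop:localize}
If $F$ is stepped, then $DZ$ is bounded by tori and
\[ \|D(X,F)\| \leq \|DZ\|. \]
\end{prop}

\begin{proof}
Let $W$ be the double of $X_0 \cut F_0$ along the copies of $F_0$. Each component of $N(B) \cut F$ doubles to one or two solid tori. So $D(X,F)$ is a Dehn filling of $W$, and $\|D(X,F)\| \leq \|W\|$.

Let $S \subset W$ be the double of all the faces at levels $t_1, \dots, t_n$ and of all the thin regions of $F \cap P$. By (S3), $S$ consists of annuli and tori. By (S1), each side of one of these rectangles that lies on $\bdry X_0$ spans an annulus of $\bdry X_0 \cut \bdry F_0$. Each boundary circle of one of these annuli that lies on $\bdry X_0$ is essential there. Hence $\bdry S$ is essential in $\bdry W$. By Lemma~\ref{lem:cut}, $W \cut S$ is bounded by tori and $\|W\| \leq \|W \cut S\|$.

Now $W \cut S$ is the disjoint union of $DZ$ and the doubles $DQ$ of the pieces $Q$ that are not blocks. It remains to show that $\|DQ\| = 0$ for each of these. If $Q$ is a ball or a solid torus, this is Lemma~\ref{lem:zero}(1).

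Otherwise $Q \cong R \times I$ for a pair of pants $R$. By Lemma~\ref{lem:regions} the levels contain no arcs, so $F$ misses $B$ and all faces are annuli. Removing annuli from $R$ leaves a thick region. Since $Q$ is not a block, Lemma~\ref{lem:lid} shows that neither end of $Q$ is at level $0$ or $1$. The free boundary of $Q$ is therefore a union of annular faces and possibly a vertical annulus of $\bdry T \times [0,1]$. Their cores are essential circles in $R$, and every essential circle in a pair of pants is $\bdry$--parallel. So Lemma~\ref{lem:zero}(2) applies.
\end{proof}

\section{Volumes of guts}

\begin{thm}\label{thm:main}
There is a constant $C$ with the following property. Let $K$ be a hyperbolic knot in a closed orientable $3$--manifold, and suppose that $K$ is a non-separating curve on the fiber of a genus one fibered knot. Then $\vol(\guts(F)) \leq C$ for every essential surface $F$ in the exterior of $K$.
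\end{thm}

The proof uses Theorem~\ref{thm:position}, which says that every essential surface is isotopic to a stepped one. That theorem is proved in Section~\ref{sec:position}.

\begin{proof}
Take $F$ to be stepped. By \eqref{eq:guts} and Proposition~\ref{prop:localize}, it suffices to bound $\|DZ\|$.

Consider a block $R \times I$. The surface $R$ is a disk, an annulus, or a pair of pants, and it has at most eight corners. The part of the mirror in $\bdry R \times I$ is vertical. In each end of the block, mark
\begin{itemize}
\item the outermost folds in that end, of which there are at most two;
\item the band in that end, if there is one; and
\item the thick regions of $F \cap P$ in that end, of which there are at most two.
\end{itemize}
The folds and the band are mirror, the thick regions are glued to form $Z$, and everything else in the end is free boundary of $Z$. In particular, the thin regions of $F \cap P$ and the parts of $A_0$ and $A_1$ are all free boundary, and their number plays no role.

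A thick region has at most three boundary components and at most eight corners. So the marked subsurfaces in an end are outlined by a graph in $R$ with a universally bounded number of vertices and edges. Up to homeomorphism there are thus only finitely many marked ends.

The manifold $Z$ with its mirror is determined by these marked ends and by the following identifications, each taken up to isotopy: the identification of the two ends of each block through its product structure, and the identification of the two copies of each thick region of $F \cap P$. Each is a corner-preserving homeomorphism between two disks, two annuli, or two pairs of pants. For disks and pairs of pants there are finitely many isotopy classes. For annuli there are finitely many up to Dehn twists about the core.

For each block with $R$ an annulus, drill the core of $R \times \{\frac12\}$ out of $Z$. Also drill out the core of each thick region of $F \cap P$ that is an annulus. Call the result $Z'$. Changing an identification by a Dehn twist about one of these cores changes $Z$ by a Dehn surgery on that core, so it does not change $Z'$. Hence $Z'$, with its mirror, belongs to a finite list that is independent of $Y$, $B$, $K$, and $F$.

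Since $DZ$ is a Dehn filling of $DZ'$, we have $\|DZ\| \leq \|DZ'\|$. Let $C$ be the largest value of $\frac12 v_3 \|DZ'\|$ over the manifolds $Z'$ that occur.
\end{proof}

\begin{cor}\label{cor:large}
There are hyperbolic knots in $S^3$ of arbitrarily large volume such that every essential surface $F$ in their exteriors has $\vol(\guts(F)) \leq C$ and $|\chi(\guts(F))| \leq C/v_8$.
\end{cor}

\begin{proof}
By \cite[Theorem 4.1]{BakerI}, the non-separating curves on the fiber of the trefoil include hyperbolic knots of unbounded volume, and so do those on the fiber of the figure eight knot. Apply Theorem~\ref{thm:main} and the second inequality of \eqref{eq:AST}.
\end{proof}

\begin{cor}\label{cor:berge}
Every essential surface $F$ in the exterior of a hyperbolic Berge knot has $\vol(\guts(F)) \leq \max(C, 10 v_3)$.
\end{cor}

\begin{proof}
For families (VII) and (VIII) this is Theorem~\ref{thm:main}. By \cite{BakerII}, the exterior of a knot in any other family is a Dehn filling of the exterior of the minimally twisted five chain link. That link has volume $10 v_3$, so the first inequality of \eqref{eq:AST} gives the bound.
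\end{proof}

\section{Isotopy into stepped position}\label{sec:position}

We keep the notation of Section~\ref{sec:stepped}. This section is devoted to the following theorem.

\begin{thm}\label{thm:position}
Every essential surface $F \subset X$ is isotopic to a stepped surface.
\end{thm}

\subsection{Surfaces in a product}
Call a properly embedded orientable surface $G \subset T \times I$ {\em admissible} if it is incompressible, has no sphere components, meets $\bdry T \times I$ in vertical arcs, and meets the lids in essential systems.

We use the theorem of Waldhausen \cite[Section 3]{Waldhausen} that an incompressible surface in a product, with its boundary in one lid, is parallel into that lid. In particular, an annular component of an admissible surface with both boundary circles in one lid is a fold.

A {\em lid compression} of $G$ is a disk with interior disjoint from $G$ whose boundary is an arc in a lid together with an arc $\alpha \subset G$. We require that $\alpha$ not be parallel in $G$ to an arc of $\bdry G$ contained in that lid. The next lemma is standard, and we include the proof for the boundary conditions used here.

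\begin{lemma}\label{lem:vertical}
An admissible surface $G$ with no lid compression is isotopic to a vertical surface, by an isotopy that preserves the lids.
\end{lemma}

\begin{proof}
Choose two disjoint arcs that cut $T$ into a disk $\Delta$ and whose endpoints avoid the vertical arcs of $\bdry G$. Let $V$ be the union of the two vertical rectangles over them. Isotope $G$ to minimize $|G \cap V|$. By incompressibility, $G \cap V$ contains no circle.

Suppose that some arc of $G \cap V$ has both ends in one lid. An outermost such arc cuts a disk from $V$. This disk is not a lid compression, so the arc also cuts from $G$ a disk whose remaining boundary is in that lid. The two disks and a disk in the lid bound a ball. An isotopy across the ball reduces $|G \cap V|$, a contradiction. So we may take $G \cap V$ to consist of vertical arcs.

Cutting along $V$ gives an incompressible surface in the ball $\Delta \times I$, hence a union of disks. The boundary of each disk alternates between vertical arcs and chords of the lids.

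Suppose that one disk has two chords in the bottom lid. Then the natural map from the tree dual to the bottom chords to the tree dual to the disks is not injective, so it is not locally injective. Thus two chords of a single disk border the same region of the bottom lid. Join them by an arc in that region and by an arc $\alpha$ in the disk. These two arcs bound a disk with interior disjoint from $G$.

As this is not a lid compression, $\alpha$ cuts from $G$ a disk $E$ whose remaining boundary is an arc $\beta$ in the bottom lid. The arc $\beta$ joins two different chords, so it crosses $V$. The vertical arc of $G \cap V$ that starts at such a crossing misses $\alpha$, so it stays in $E$. But it ends on the top lid, which $E$ does not meet. This is a contradiction.

Hence every disk is a rectangle with one chord in each lid, and $G$ can be made vertical.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:position}}

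\begin{proof}
Isotope $F$ so that it meets $N(B)$ in meridian disks with vertical boundaries, is transverse to $P$, and has $\bdry F$ meeting $\bdry P$ minimally. Among such positions, minimize $(|F \cap B|, |F \cap P|)$ lexicographically. We record two consequences. They remain true after any isotopy of $F_0$ in $X_0$.
\begin{enumerate}
\item[(a)] {\em $F_0$ is incompressible, and hence $\pi_1$--injective, in $X_0$.} Otherwise the boundary of a compressing disk would bound a disk in $F$ that meets $B$. Since $X$ is irreducible, exchanging the two disks would be an isotopy reducing $|F \cap B|$.
\item[(b)] {\em No disk in $X_0$ with interior disjoint from $F_0$ is bounded by an arc in $F_0$ and an arc spanning an annulus of $\bdry X_0 \cut \bdry F_0$.} If the second arc were on $\bdry N(B)$, the disk would guide an isotopy reducing $|F \cap B|$. If it were on $\bdry X$, the disk would be a $\bdry$--compression of $F$.
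\end{enumerate}
Note also that an essential circle in a level is homotopically non-trivial in $X_0$, because $T$ is $\pi_1$--injective in $Y - N(B)$.

\medskip
\noindent {\em Step 1: The level of the knot.}

A circle of $F \cap P$ that is trivial in $P$ could be removed using (a) and irreducibility. An outermost $\bdry$--parallel arc would contradict (b). So (S1) holds, and $G$ meets the lids in essential systems by Lemma~\ref{lem:lid}. A disk in the interior of $F_0$ contains no arc or essential circle of $F \cap P$, so (a) shows that $G$ is incompressible. Thus $G$ is admissible.

We claim that at most two outermost folds of $G$ meet $T_0$. It is enough to count innermost folds. Such a fold is parallel to an annulus $U \subset T_0$ whose interior misses $G$. If $U \subset P$, then pushing the fold through $P$ reduces $|F \cap P|$. If $U \subset A_0$, then the fold is a $\bdry$--parallel component of $F$. So $U$ meets both $P$ and $A_0$.

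If $\bdry F$ crosses $\bdry P$, then $U \cap A_0$ is a union of rectangles. An arc across one of them, from $\bdry F$ to $\bdry F$, spans an annulus of $\bdry X \cut \bdry F$ and is parallel into the fold. This contradicts (b). So $\bdry F$ misses $\bdry P$, and the interior of $U$ contains one of the two circles of $\bdry A_0$. Different innermost folds give annuli $U$ with disjoint interiors, which proves the claim. The same argument applies to $T_1$.

\medskip
\noindent {\em Step 2: Splitting off saddles.}

We work in a product $H = T \times [s,t]$ that shrinks as we go, starting with $H = T \times [0,1]$. Throughout, $G \cap H$ will be admissible.

First push all folds of $G \cap H$ into collars of the lids in which the rest of $G$ is vertical, and remove these collars from $H$. Now $G \cap H$ has no folds.

If $G \cap H$ has a lid compression, isotope a neighborhood of its arc $\alpha$ along the disk until it is a flat band at a level close to that lid, with $G$ vertical between the lid and this level. Remove from $H$ a collar of the lid that reaches just past the band. The new surface $G \cap H$ is the old one cut along $\alpha$. We check that it is admissible. Let $\sigma$ and $\sigma'$ be the systems in the old and new lids.

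Suppose that $\sigma'$ has a trivial circle. By (a) it bounds a disk $E \subset F_0$. Every trivial circle of $\sigma'$ lies on the component of $G$ in the collar that contains the band. That component also contains a curve of the essential system $\sigma$, so it is not contained in $E$. Hence $E$ is a component of the new surface $G \cap H$. If $\bdry E$ contains one copy of $\alpha$, then $\alpha$ was parallel into the lid. If it contains both copies, then the old surface had an annular component with boundary in one lid, that is, a fold. Both are impossible.

So $\sigma'$ has no trivial circle, and by (b) it has no $\bdry$--parallel arc. Incompressibility follows from (a) as in Step 1. Thus the new surface is admissible. Its only possible folds are the one or two components created by cutting along $\alpha$, and these meet the new lid.

Repeat the process. Each lid compression raises $\chi(G \cap H)$ by one, and removing folds does not change it. Every disk component of an admissible surface contains at least two of the $|F \cap B|$ vertical boundary arcs. So $\chi(G \cap H) \leq \frac12 |F \cap B|$, and the process stops. When it stops, $G \cap H$ is vertical in some product structure by Lemma~\ref{lem:vertical}. Taking $t_1 < \dots < t_n$ to be the levels of the bands, we obtain (S2) and (S4).

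\medskip
\noindent {\em Step 3: The faces at a saddle.}

The faces at level $t_i$ are obtained from the regions of $\sigma_i$ by cutting along the core of $b_i$. This raises the total Euler characteristic by one and creates no corners on $\bdry T$. Since the indices of the regions sum to $-1$, the indices of the faces sum to zero. To prove (S3) it therefore suffices to show that no face has positive index.

A disk face with two corners contradicts (b). Suppose that there is a disk face with no corners. Collapse $b_i$ to a four-valent vertex, so that $\sigma_i \cup b_i$ becomes a graph. The boundary of the face is a closed path in this graph without backtracking, so it is homotopically non-trivial in the graph. A neighborhood of $\sigma_i \cup b_i$ in $F_0$ has a frontier consisting of arcs and essential level circles, so each of its components is $\pi_1$--injective in $F_0$. By (a) the boundary of the face is then non-trivial in $X_0$. This is impossible, since it bounds the face. Hence (S3) holds.

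\medskip
\noindent {\em Step 4: No region is a once-punctured torus.}

Suppose that a region of some $\tau_i$ is a once-punctured torus. Then $F$ misses a level copy $T'$ of that region, and $T'$ is isotopic in $X$ to a fiber disjoint from $K$. So $X - N(T')$ is homeomorphic to the exterior of a level copy of $K$ in $T \times I$.

Choose an essential arc in $T$ disjoint from $K$. The vertical disk over this arc cuts $X - N(T')$ into a product $\bdry X \times I$. Since $F$ is incompressible, it can be isotoped off the disk. Then $F$ lies in a collar of $\bdry X$, and each of its components is $\bdry$--parallel by Waldhausen's theorem. This contradicts the assumption that $F$ is essential, and (S5) follows.
\end{proof}

\end{document}
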